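\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Almost orthogonal submatrices: the sharp constant]
{The sharp constant for almost orthogonal submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times M$ matrix with orthonormal rows and with columns of
length at most $t\sqrt{n/M}$. We show that for $0<\e<1$ one can select a set
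$I$ of at most
\[
\Big(1+C\e\log^{10}\frac2\e\Big)\cdot\frac{t^2}{\e^2}\cdot n
\]
columns so that the singular values of the resulting submatrix, multiplied by
$\sqrt{M/|I|}$, lie in $[1-\e,1+\e]$. The leading constant $1$ is optimal for
every $t\ge1$. As a consequence, the constant in Weaver's form of the
Kadison--Singer theorem is at most $2+o(1)$ when the lengths of the vectors
tend to zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{i,j})$ be an $n\times M$ matrix with orthonormal rows, and let
$0<\e<1$. For $I\subset\{1,\dots,M\}$ let $R_I$ be the coordinate projection
of $\R^M$ onto $\R^I$. Kashin and Tzafriri \cite{KT} asked the following.

\smallskip\noindent
{\sl How large is the minimal size $L(A,\e)$ of a set $I$ for which}
\begin{equation}\label{goal}
(1-\e)\nor{x}\le\sqrt{\frac M{|I|}}\,\nor{R_IA^Tx}\le(1+\e)\nor{x}
\qquad\text{\sl for all }x\in\R^n\,?
\end{equation}
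We write $\nor\cdot$ for the Euclidean norm and the operator norm,
$\nor\cdot_2$ for the Hilbert--Schmidt norm, and $|I|$ for the number of
elements of $I$. The question is usually studied under the assumption that,
for some $t\ge1$,
\begin{equation}\label{hyp}
\sum_{i=1}^n a_{i,j}^2\le t^2\,\frac nM,\qquad j=1,\dots,M.
\end{equation}

Kashin and Tzafriri obtained the bound $C\e^{-4}n^2\log n$ for matrices with
entries of equal modulus. The theorem of Rudelson \cite{R}, proved by
majorizing measures, gives $L(A,\e)\le Ct^2\e^{-2}n\log n$ under \eqref{hyp}.
His argument discards a random half of the columns again and again, and for
random choices the logarithm cannot be avoided.

The solution of the Kadison--Singer problem by Marcus, Spielman and
Srivastava \cite{MSS} provides a better half. They proved that if
$\sum_j y_jy_j^*=\Id$ and $\nor{y_j}^2\le\delta$, then for some signs
\begin{equation}\label{weaver}
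\Big\|\sum_j\pm\, y_jy_j^*\Big\|\le c\sqrt\delta ,
\end{equation}
with $c=2\sqrt2+2\sqrt\delta$. Iteration of \eqref{weaver} leads to
\begin{equation}\label{known}
L(A,\e)\le C\cdot\frac{t^2}{\e^2}\cdot n ;
\end{equation}
see Friedland and Youssef \cite{FY}, and also \cite{NOU,LT} and the survey
\cite{DKT}. Recently Song and Yue \cite{SY2} announced that the best absolute
constant in \eqref{weaver} lies between $2$ and $2.176$ (we quote this from
\cite{V}).

What remains to be found is the constant in \eqref{known}. If each selected
column may be given its own weight, then $\lceil n/\e^2\rceil$ columns suffice,
by the theorem of Batson, Spielman and Srivastava \cite{BSS}. Without weights,
adding up the errors of the successive halvings gives, for small $\e$, at best
the constant $(3+2\sqrt2)c^2/4$. This is about $6.9$ for $c=2.176$, and it
would exceed $5.8$ even for $c=2$. We show that the correct constant is $1$.

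\begin{theorem}\label{main}
Let $A$ be an $n\times M$ matrix with orthonormal rows which satisfies
\eqref{hyp}. Then for every $0<\e<1$
\[
L(A,\e)\le\Big(1+C\e\log^{10}\frac2\e\Big)\cdot\frac{t^2}{\e^2}\cdot n .
\]
\end{theorem}

The letters $C,c$ stand for positive absolute constants, not necessarily the
same at each occurrence. Theorem \ref{main} follows from a statement in which
the number of columns is prescribed.

\begin{theorem}\label{size}
There is an absolute constant $\theta_0>0$ with the following property. Let
$A$ be as in Theorem \ref{main}, and let $m\le M$ be a natural number with
$\theta=t\sqrt{n/m}\le\theta_0$. Put $q=\min(m/M,1/2)$. Then there is a set
$I$ with $|I|=m$ and
\[
\Big\|\frac Mm\,AR_IA^T-\Id\Big\|
\le2\theta\sqrt{1-q}+C\theta^2\log^{10}\frac1\theta .
\]
\end{theorem}

For comparison, for an $n\times m$ standard Gaussian matrix $G$ of large size
the norm of $m^{-1}GG^T-\Id$ is close to $2\sqrt{n/m}+n/m$. Gaussian matrices
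also yield the lower bound.

\begin{theorem}\label{lower}
Let $L(n,t,\e)$ be the supremum of $L(A,\e)$ over all $M$ and all $A$ as in
Theorem \ref{main}. For every $t\ge1$ and $0<\e<1$,
\[
\liminf_{n\to\infty}\frac{L(n,t,\e)}n\ge\frac{t^2}{\e^2}.
\]
\end{theorem}

Thus for large $n$ the quantity $L(n,t,\e)$ is determined up to a factor which
tends to $1$ as $\e\to0$. We do not prove the exact inequality
$L(A,\e)\le\lceil t^2n/\e^2\rceil$, and we do not know whether it is true. No
attempt is made to optimize $C$ or the power of the logarithm.

The core of the paper is the rounding statement in Lemma \ref{round}. Its
proof uses the potential method developed for the algorithmic Kadison--Singer
problem by Ezeunala and Jiang \cite{EJ}, Kathuria \cite{K} and Song and Yue
\cite{SY1}, which goes back to Lehner's formula \cite{L} for the norm of a free
operator. Lemma \ref{var} is a version of their variational computation. Random
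directions with covariance dominated by a diagonal matrix were used by Bansal
\cite{B}. An inequality of the type \eqref{energy}, and covariances given by
orthogonal projections, appear in the work of Jadbabaie, Saberi and Sra
\cite{JSS}.

All these arguments lose a constant factor. We avoid the loss by two devices.
The first is an exponential term in the potential. It is negligible at the
start, but it keeps every unrounded vector short with respect to the current
resolvents. The second is Lemma \ref{deficit}. It uses the superharmonicity of
the Lagrange multipliers to show that the variation of the resolvents can be
damped, and the number of columns kept fixed, at the cost of a vanishing
fraction of the variance.

The case $m=M/2$ of Theorem \ref{size} improves the known constants in
\eqref{weaver} for small $\delta$.

\begin{corollary}
Let $0<\delta\le1$, and let $y_1,\dots,y_M\in\mathbb C^n$ satisfy
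$\sum_jy_jy_j^*=\Id$ and $\nor{y_j}^2\le\delta$. Then for some choice of signs
\[
\Big\|\sum_j\pm\,y_jy_j^*\Big\|\le2\sqrt\delta+C\delta\log^{10}\frac2\delta .
\]
\end{corollary}

\section{The selection procedure}

Put $\varphi(x)=x(1-x)$. The following lemma is proved in Sections 3 and 4.

\begin{lemma}\label{round}
There is an absolute constant $a_0>0$ such that the following holds for
$0<a\le a_0$ and $\eta=a\log^{10}(1/a)$. Let $v_1,\dots,v_M\in\R^n$ satisfy
$\nor{v_j}^2\le a$, and let $x^0\in[0,1]^M$ have an integer sum of
coordinates. Then there is $\xi\in\{0,1\}^M$ with $\sum\xi_j=\sum x_j^0$ and
\begin{equation}\label{rounding}
\Big\|\sum_j(\xi_j-x^0_j)v_jv_j^T\Big\|\le1+2a+
a\Big\|\sum_j\big((1+8\eta)\varphi(x^0_j)+6400\,\eta^2a\big)v_jv_j^T\Big\| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{size}]
Let $y_j$ be the columns of $\sqrt M\,A$, and put $K=t^2n$, so that
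$\nor{y_j}^2\le K$. Write
\[
S_I=\frac1{|I|}\sum_{j\in I}y_jy_j^T=\frac M{|I|}AR_IA^T .
\]
Given a set $I'$ and a natural number $k\le|I'|$, put $p=k/|I'|$ and apply
Lemma \ref{round} to $v_j=\sqrt{a/K}\,y_j$ and $x_j^0=p$, $j\in I'$. We get
$I\subset I'$ with $|I|=k$. The left side of \eqref{rounding} equals
$(ak/K)\nor{S_I-S_{I'}}$, so
\begin{equation}\label{step}
\nor{S_I-S_{I'}}\le(1+2a)\frac K{ak}
+a\Big((1+8\eta)(1-p)+\frac{C\eta^2a}p\Big)\nor{S_{I'}} .
\end{equation}

This is efficient unless $p$ is very small, so we begin with a preliminary
halving, as in \cite{R}. Let $\omega=\theta\log^{10}(1/\theta)$ and
$I_0=\{1,\dots,M\}$. As long as $|I_l|>2m/\omega^2$, choose
$I_{l+1}\subset I_l$ by \eqref{step} with $k=\lceil|I_l|/2\rceil$ and
$a=\sqrt{K/k}\le\theta\omega$. If $\nor{S_{I_l}}\le2$, the error of this step
is at most $3\sqrt{K/|I_{l+1}|}$. Since
$m/\omega^2\le|I_{l+1}|\le\frac23|I_l|$, these errors add up to at most
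$17\theta\omega$. In particular the bound $\nor{S_{I_l}}\le2$ persists. We
arrive at a set $I'$ with
\[
m\le|I'|\le2m/\omega^2,\qquad\nor{S_{I'}-\Id}\le17\theta\omega .
\]

Now use \eqref{step} once more, with $k=m$ and $a=\theta/\sqrt{1-q}$. Here
$p\ge\max(q,\omega^2/2)$ and $\eta\le\sqrt2\,\omega$. Hence each of the two
terms in \eqref{step} is at most $\theta\sqrt{1-q}+C\theta\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\beta=C_1\e\log^{10}(2/\e)$, where $C_1$ is a large constant. First let
$\e\le\e_0$, where $\e_0\le\theta_0$ is so small that $\beta\le1/2$. Take
$m=\lfloor(1+\beta)t^2n/\e^2\rfloor$. If $m\ge M$, we select all the columns.
Otherwise, since $m\ge(1+\beta/2)t^2n/\e^2$, we have
$\e/2\le\theta\le\e(1-\beta/8)$. The set given by Theorem \ref{size} satisfies
\[
\nor{S_I-\Id}\le2\e-\e\beta/4+C\e^2\log^{10}(2/\e)\le2\e-\e^2 ,
\]
which implies \eqref{goal}. For $\e>\e_0$ we use the set found for $\e_0$ and
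enlarge $C$.
\end{proof}

\begin{remark}
Lemma \ref{round} and Theorems \ref{main} and \ref{size} hold over $\mathbb C$
with the same proofs, symmetric matrices being replaced by Hermitian ones. To
get the Corollary, make $M$ even by adding a zero vector if necessary, and
apply Theorem \ref{size} with $t^2n=\delta M$, $m=M/2$ and
$\theta=\sqrt{2\delta}$. If $\sqrt{2\delta}>\theta_0$, the Corollary is
trivial, because its left side is at most $1$.
\end{remark}

\section{Construction of the potential}

We keep the notation of Lemma \ref{round}, and assume without further mention
that $a$ is small enough. Put
\[
\ell=\log(1/a),\qquad\eta=a\ell^{10},\qquad\tau=2a\ell,\qquad\Lambda=5/a .
\]
For $x\in[0,1]$ and $\alpha^+,\alpha^-\ge0$ define
\[
f=\eta a\exp\Big(\frac{\alpha^++\alpha^-}a\Big),\qquad
P^\pm(x,\alpha^+,\alpha^-)=\pm x+\varphi(x)(\alpha^\pm+f)+100f^2 .
\]
Both functions $P^\pm$ increase in $\alpha^+$ and in $\alpha^-$. Let $b_0$ be
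the last summand in \eqref{rounding}, and put
\[
B_\pm=\pm\sum_jx_j^0v_jv_j^T+(1+a+b_0)\Id .
\]

A \emph{configuration} consists of a set $J\subset\{1,\dots,M\}$, a point
$x\in[0,1]^M$ with $\sum x_j=\sum x_j^0$, positive definite matrices $X_\pm$,
a number $s>0$ and numbers $p_j^\pm$, such that for both signs
\begin{equation}\label{feas}
X_\pm^{-1}+\sum_{j=1}^Mp_j^\pm v_jv_j^T+s\,\Id\preceq B_\pm ,
\end{equation}
and such that the following two conditions hold.
\begin{enumerate}
\item[(i)] If $j\in J$, then $p_j^\pm=P^\pm(x_j,\alpha_j^+,\alpha_j^-)$, where
$\alpha_j^\pm=\langle X_\pm v_j,v_j\rangle$, and the corresponding value $f_j$
of $f$ is at most $1/10$.
\item[(ii)] If $j\notin J$, then $p_j^\pm\ge\pm\xi$ for every
$\xi\in\{\lfloor x_j\rfloor,\lceil x_j\rceil\}$.
\end{enumerate}
The choice $J=\{1,\dots,M\}$, $x=x^0$, $X_\pm=\Id$, $s=a$ gives a
configuration, since then $\alpha_j^\pm\le a$ and $f_j\le8\eta a$.

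It is enough to find a configuration with $|J|\le1$. Indeed, $\sum x_j$ is an
integer, so we can choose $\xi_j\in\{\lfloor x_j\rfloor,\lceil x_j\rceil\}$
with the same sum. For $j\in J$ we have $p_j^\pm\ge\pm\xi_j-1$. Thus
\eqref{feas} and (ii) give $\pm\sum\xi_jv_jv_j^T\preceq B_\pm+a\,\Id$, which is
\eqref{rounding}.

Take a configuration with the smallest possible $|J|$, and \emph{assume that
$|J|\ge2$}. We shall reach a contradiction. Fix $J$ and the numbers
$x_j,p_j^\pm$ for $j\notin J$. Over the remaining data minimize
\[
\Psi=\sum_{j\in J}\varphi(x_j)+\log(\tr X_++\tr X_-)+\frac1s .
\]
Since $p_j^\pm\ge-1$, condition \eqref{feas} bounds $X_\pm^{-1}$ and $s$ from
above. So the sublevel sets of $\Psi$ are compact and the minimum is attained.
From now on everything refers to a minimizer.

An index $j\in J$ with $x_j\in\{0,1\}$ or $f_j=1/10$ would satisfy (ii), and
could be removed from $J$. Hence for all $j\in J$
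\begin{equation}\label{interior}
0<x_j<1,\qquad\eta a\le f_j<1/10,\qquad\alpha_j^++\alpha_j^-\le\tau ,
\end{equation}
where the last inequality follows from $f_j<1$ and $\eta a\ge a^2$. Moreover,
\eqref{feas} holds with equality. Otherwise we could replace $X_\pm$ by
$(B_\pm-s\,\Id-\sum p_j^\pm v_jv_j^T)^{-1}\preceq X_\pm$. By the monotonicity
of $P^\pm$ this gives a configuration, and it has a smaller value of $\Psi$.

We now linearize \eqref{feas}. Let $\cH$ be the space of pairs $Z=(Z_+,Z_-)$
of symmetric $n\times n$ matrices, with the Hilbert--Schmidt inner product.
Products are taken componentwise, and a pair is called positive if both of its
components are positive semidefinite. For $S\subset J$ put
$\tilde S=S\times\{+,-\}$. A quantity indexed by $i=(j,\pm)\in\tilde J$ is
written either as $\alpha_i$ or as $\alpha_j^\pm$.

For $i=(j,\pm)$ let $V_i\in\cH$ have the component
$X_\pm^{1/2}v_jv_j^TX_\pm^{1/2}$ in the place $\pm$ and zero in the other
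place. Define $F:\R^{\tilde J}\to\cH$ by $Fu=\sum u_iV_i$, and put $G=F^*F$.
Then
\[
\nor{V_i}_2=\alpha_i\le\tau,\qquad0\le G_{ik}\le\tau^2 ,
\]
and $G_{ik}=0$ if $i$ and $k$ have different signs.

The derivative of $P^\pm$ in $x$ at the $j$-th point is
$d_j^\pm=\pm1+\varphi'(x_j)(\alpha_j^\pm+f_j)$, and
\begin{equation}\label{d}
|d_j^\pm\mp1|\le\tau+f_j\le1/5 .
\end{equation}
Define $D:\R^J\to\R^{\tilde J}$ by $(Dh)_j^\pm=d_j^\pm h_j$. The derivative of
$(P^+,P^-)$ in $(\alpha^+,\alpha^-)$ is
\[
E_j=\begin{pmatrix}\varphi(x_j)+g_j&g_j\\g_j&\varphi(x_j)+g_j\end{pmatrix},
\qquad g_j=\frac{(\varphi(x_j)+200f_j)f_j}a .
\]
This matrix is positive definite and has positive entries. Its norm and its
row sums are equal to $e_j=\varphi(x_j)+2g_j$, and
\begin{equation}\label{e}
a^3\le e_j\le\Lambda,\qquad e_j\le41(a+f_j)/a .
\end{equation}
We put $e_i=e_j$ for $i=(j,\pm)$. Let $E$ be the block diagonal matrix with
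blocks $E_j$, and let
\[
\cM=FEF^*:\cH\to\cH .
\]
This operator is positive semidefinite, and it maps positive pairs to positive
pairs. Finally, put $W_0=(X_+,X_-)/(\tr X_++\tr X_-)$, so that
$\nor{W_0}_2\le1$.

\begin{lemma}\label{var}
\begin{enumerate}
\item We have $\nor\cM<1$. The pair $W=(\Id-\cM)^{-1}W_0$ is positive, the
vectors $r=F^*W$ and $w=Er$ are nonnegative, and
\begin{equation}\label{super}
W=W_0+Fw,\qquad0\le r_i-(Gw)_i\le\tau,\qquad(EGw)_i\le w_i .
\end{equation}
\item The number $\lambda=\varphi'(x_j)+r_j^+d_j^++r_j^-d_j^-$ does not depend
on $j\in J$.
\item For $h\in\R^J$ let $Z=Z(h)$, $z$ and $u$ be the solution of the linear
system
\begin{equation}\label{system}
Z=Fu,\qquad z=F^*Z,\qquad u=Dh+Ez ,
\end{equation}
so that $Z=(\Id-\cM)^{-1}FDh$. Put $\bar z_j=z_j^++z_j^-$ and
\[
\kappa_j^\pm=-(\alpha_j^\pm+f_j)h_j^2
+\varphi'(x_j)h_j\Big(z_j^\pm+\frac{f_j}a\bar z_j\Big)
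+\frac{e_j}{2a}\bar z_j^{\,2} .
\]
If $\sum h_j=0$, then
\[
Q(h):=\langle W,Z^2\rangle+\sum_{i\in\tilde J}r_i\kappa_i-\nor h^2\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=(X_+,X_-)$, and multiply \eqref{feas} on both sides by $X_\pm^{1/2}$.
By \eqref{interior}, small perturbations preserve the conditions $0<x_j<1$ and
$f_j\le1/10$.

(1) By the Perron--Frobenius theorem for cones, there is a positive pair
$Z\ne0$ with $\cM Z=\nor\cM Z$. Replace $X$ by $X^{1/2}(\Id-\sigma Z)X^{1/2}$
with small $\sigma>0$. The left side of \eqref{feas} changes by
$\sigma(1-\nor\cM)Z+O(\sigma^2)$. If $\nor\cM\ge1$, the inequality is restored
by decreasing $s$ by $O(\sigma^2)$. Then $\Psi$ changes by
$-\sigma\langle W_0,Z\rangle+O(\sigma^2)<0$, which is impossible. So
$\nor\cM<1$, and $W=\sum_{l\ge0}\cM^lW_0$ is positive. The identity
$W=W_0+\cM W$ is the first relation in \eqref{super}. Applying $F^*$, and then
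$E$, we get the other two.

(2), (3) Let $\sum h_j=0$. Keep $s$ fixed, and replace $x$ by $x+\sigma h$. The
operator $\Id-\cM$ is invertible. By the implicit function theorem, equality in
\eqref{feas} can be maintained along a smooth curve
\[
X(\sigma)=X^{1/2}\big(\Id+\sigma Z+\sigma^2Y+O(|\sigma|^3)\big)X^{1/2}.
\]
The terms of order $\sigma$ give \eqref{system}. The terms of order $\sigma^2$
give $(\Id-\cM)Y=Z^2+F\hat\kappa$, where $\hat\kappa_j^\pm$ is the quadratic
Taylor term of $P^\pm$ in the direction $(h_j,z_j^+,z_j^-)$. It differs from
$\kappa_j^\pm$ only in the coefficient of $\bar z_j^{\,2}$, which is
$(\varphi(x_j)+400f_j)f_j/(2a^2)\le e_j/(2a)$. As $\cM$ is self-adjoint,
\[
\langle W_0,Z\rangle=\langle r,Dh\rangle,\qquad
\langle W_0,Y\rangle\le\langle W,Z^2\rangle+\langle r,\kappa\rangle .
\]
Using $\log(1+y)\le y$, we see that the increment of $\Psi$ is at most
\[
\sigma\sum_{j\in J}\big(\varphi'(x_j)+r_j^+d_j^++r_j^-d_j^-\big)h_j
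+\sigma^2Q(h)+O(|\sigma|^3).
\]
The increment is nonnegative for both signs of $\sigma$, and both claims
follow.
\end{proof}

\section{Construction of a direction of descent}

To finish the proof of Lemma \ref{round} we find $h$ with $\sum h_j=0$ and
$Q(h)<0$. Put $\rho_j=1+r_j^++r_j^-$. For $S\subset J$ define
\[
\cU(S)=\sum_{j\in S}e_j\rho_j,\qquad
\cV(S)=\sum_{k\in\tilde S}e_k\sum_{i\in\tilde J}w_iG_{ik}^2,\qquad
\Gamma(S)=\eta a\,\cU(S)+\frac{\cV(S)}\tau .
\]
Note that $\sum_iw_i\le\cU(J)$. By \eqref{super},
$\sum_iw_iG_{ik}^2\le\tau^2r_k$. Hence $\cV(S)\le\tau^2\cU(S)$ and
\begin{equation}\label{GU}
\Gamma(S)\le2\tau\,\cU(S).
\end{equation}

Suppose first that $\tau^2\cU(J)<1/4$. Then
$\nor\cM\le\tr\cM\le\tau^2\sum_je_j<1/4$, so $\nor W_2\le2$ and $r_i\le2\tau$.
Let $h$ be the difference of two coordinate vectors of $\R^J$. Then
$\nor Z_2\le C\tau$ and $|z_i|\le C\tau^2$, whence
\[
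Q(h)\le-2+C\tau^2+C\frac{\tau^3}a+C\frac{\tau^5}a\sum_je_j<0 .
\]
So we may assume that $\tau^2\cU(J)\ge1/4$. Then \eqref{super} gives
\begin{equation}\label{harnack}
\max_{j\in J}\rho_j\le1+2\tau+\tau^2\sum_iw_i\le C\tau^2\cU(J).
\end{equation}

By \eqref{interior} and \eqref{e}, the set $J$ splits into at most $C\ell^2$
classes, on each of which $e_j$ and $f_j$ vary at most by a factor of $2$. The
function $\Gamma$ is additive. So there are a class $T$ and numbers
$e_*\le\Lambda$, $f_*\ge\eta a$ such that
\begin{equation}\label{class}
\Gamma(J)\le C\ell^2\,\Gamma(T),\qquad
e_*\le e_j\le2e_*,\quad f_*\le f_j\le2f_*\quad(j\in T).
\end{equation}
Only the coordinates in $T$ will move. Let $h$ be the standard Gaussian vector
of the space $\cL_0=\{h\in\R^T:\sum h_j=0\}$ with respect to the Euclidean norm
\[
\nor h_*^2=\nor h^2+\Lambda\nor{Z(h)}_2^2 .
\]
The covariance of the vector $(h,\sqrt\Lambda\,Z)\in\R^T\oplus\cH$ is an
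orthogonal projection $\Pi$. For $j\in T$ put
\[
\nu_j=1-\Ex h_j^2\in[0,1].
\]
The $j$-th column of $\Pi$ has squared length $\Pi_{jj}=1-\nu_j$. Therefore
$\Lambda\nor{\Ex h_jZ}_2^2\le\Pi_{jj}-\Pi_{jj}^2\le\nu_j$. Thus for
$i\in\tilde J$ and $j\in T$
\begin{equation}\label{moments}
\Ex z_i^2\le\tau^2/\Lambda,\qquad|\Ex h_jz_i|\le\tau\sqrt{\nu_j/\Lambda}.
\end{equation}

We record two more estimates. Let $\mathbf e$ be the diagonal matrix with
entries $e_i$, $i\in\tilde J$. Put $\hat F=F\mathbf e^{1/2}$ and
$\zeta=\mathbf e^{-1/2}Ez$. Since $E\mathbf e^{-1}E\preceq E$, we have
$\nor\zeta^2\le\langle\cM Z,Z\rangle$. So
\begin{equation}\label{zeta}
u=Dh+\mathbf e^{1/2}\zeta,\qquad\nor\zeta\le\nor Z_2 .
\end{equation}
Next, $\|\hat F\|^2$ is the spectral radius of $\mathbf eG$. We have
$0\le\mathbf eG\le2EG$ entrywise, and the spectral radius of $EG$ is
$\nor\cM<1$. Hence $\|\hat F\|^2\le2$.

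Individual numbers $\nu_j$ may be close to $1$, and the weights $\rho_j$ may be
of very different sizes. The next lemma bounds the weighted sum.

\begin{lemma}\label{deficit}
$\displaystyle\sum_{j\in T}e_j\rho_j\nu_j\le
C\Big(\Lambda\tau^2\,\cU(J)+\sqrt{\Lambda\,\cU(J)\,\cV(J)}\Big).$
\end{lemma}

\begin{proof}
Put $b_i^2=\sum_ke_kG_{ik}^2=\|\hat F^*V_i\|^2$. Then $b_i^2\le2\tau^2$ and
$\sum_iw_ib_i^2=\cV(J)$. Let $\mu_j=\min(r_j^+,r_j^-)$. We claim that for
$y\ge0$ the set $S=\{j\in T:\mu_j\ge y\}$ satisfies
\begin{equation}\label{level}
\sum_{j\in S}\nu_j\le1+C\Lambda\tau^2|S|
+C\sum_{i\in\tilde J}\min\Big(e_ib_i^2,\ \frac{\Lambda w_i^2}{e_ie_*^2y^2}\Big),
\end{equation}
where for $y=0$ the second entry of the minimum is read as $+\infty$.

Let $O=\tilde J\setminus\tilde S$. Let $O'$ be the set of those $i\in O$ for
which the second entry of the minimum is smaller than the first, and let
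$H=\tilde J\setminus O'$. Sets used as subscripts denote restrictions to the
corresponding coordinates.

Consider vectors $h$ supported in $S$. The matrix $K=EG$ is nonnegative and has
spectral radius less than $1$, and the same is true of $K_{OO}$. By
\eqref{system}, $u_O=(Ku)_O$. Therefore
\[
u_O=\Theta u_{\tilde S},\qquad
\Theta=\sum_{l\ge0}(K_{OO})^lK_{O\tilde S}.
\]
The entries of $\Theta$ are nonnegative. Iterating the inequality
$w_O\ge K_{OO}w_O+K_{O\tilde S}w_{\tilde S}$ from \eqref{super}, we get
$\Theta w_{\tilde S}\le w_O$. On $\tilde S$ we have
$w_j^\pm\ge e_j\mu_j\ge e_*y$. So for $y>0$ the sum of the $i$-th row of
$\Theta$, and hence its Euclidean length, is at most $w_i/(e_*y)$. Since
$\|\hat F\|^2\le2$, the operator $N=F_{O'}\Theta_{O'\tilde S}$ satisfies
\begin{equation}\label{N}
\nor N_2^2\le2\sum_{i\in O'}\frac{w_i^2}{e_ie_*^2y^2}.
\end{equation}
(For $y=0$ the set $O'$ is empty and $N=0$.) By \eqref{zeta},
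\begin{equation}\label{split}
Z=F_Hu_H+Nu_{\tilde S}
=(F_{\tilde S}+N)Dh+\hat F_H\zeta_H+N\mathbf e^{1/2}\zeta_{\tilde S}.
\end{equation}

The sum of the fourth powers of the singular values of $\hat F_H$ is
$\sum_{i,k\in H}e_ie_kG_{ik}^2$. So at most $256\sum_{i\in H}e_ib_i^2$ of them
exceed $1/4$. Also, at most $16\Lambda\nor N_2^2$ singular values of
$N\mathbf e^{1/2}$ exceed $1/4$. Let $\cL\subset\cL_0\cap\R^S$ consist of those
$h$ for which $\zeta_H$ and $\zeta_{\tilde S}$ are orthogonal to the
corresponding right singular vectors. As $\zeta$ is linear in $h$, this is a
subspace, and
\[
|S|-\dim\cL\le1+256\sum_{i\in H}e_ib_i^2+16\Lambda\nor N_2^2 .
\]
For $h\in\cL$ each of the last two terms in \eqref{split} has norm at most
$\nor Z_2/4$. Hence $\nor{Z(h)}_2\le2\nor{(F_{\tilde S}+N)Dh}_2$ on $\cL$.

Let $h^{(j)}$ be the projection of the $j$-th coordinate vector onto $\cL$ in
the usual Euclidean structure. For our Gaussian vector we have
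\[
1-\nu_j=\sup_{h'\in\cL_0}\big(2h'_j-\nor{h'}_*^2\big)
\ge\|h^{(j)}\|^2-\Lambda\|Z(h^{(j)})\|_2^2 .
\]
Summing over $j\in S$ and using $\nor D\le2$, we obtain
\[
\sum_{j\in S}\nu_j\le|S|-\dim\cL+4\Lambda\nor{(F_{\tilde S}+N)D}_2^2
\le1+C\sum_{i\in H}e_ib_i^2+C\Lambda\big(\tau^2|S|+\nor N_2^2\big).
\]
For $i\in\tilde S$ we have $e_ib_i^2\le2\Lambda\tau^2$. Together with \eqref{N}
this proves \eqref{level}.

Integrate \eqref{level} over $0<y<\max_T\mu_j$, using \eqref{harnack} and the
identity $\int_0^\infty\min(\beta,\gamma y^{-2})\,dy=2\sqrt{\beta\gamma}$. We
get
\begin{equation}\label{mu}
\sum_{j\in T}\mu_j\nu_j\le C\tau^2\cU(J)+C\Lambda\tau^2\sum_{j\in T}\rho_j
+\frac{C\sqrt\Lambda}{e_*}\sum_iw_ib_i ,
\end{equation}
and $\sum_iw_ib_i\le\sqrt{\cU(J)\cV(J)}$ by the Cauchy--Schwarz inequality.

It remains to pass from $\mu_j$ to $\rho_j$. Put $\bar\lambda=1+|\lambda|$. By
part (2) of Lemma \ref{var} and \eqref{d},
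\[
\rho_j\le3(\mu_j+\bar\lambda),\qquad\bar\lambda\le2\rho_j\qquad(j\in J).
\]
The second inequality, \eqref{harnack}, and \eqref{level} with $y=0$ give
\begin{equation}\label{lambda}
\bar\lambda\sum_{j\in T}\nu_j\le C\tau^2\cU(J)
+C\Lambda\tau^2\sum_{j\in T}\rho_j .
\end{equation}
Add \eqref{mu} and \eqref{lambda}, and multiply by $e_*$. The lemma follows,
since $e_*\le\Lambda$ and $e_*\sum_T\rho_j\le\cU(J)$.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{round}]
We show that $\Ex Q(h)<0$. We begin with the term $\langle W,Z^2\rangle$. Each
$V_i$ has rank at most one, so
$\langle V_i,Z\rangle^2\le\alpha_i\langle V_i,Z^2\rangle$ for every $Z\in\cH$.
Since $W=W_0+Fw$,
\begin{equation}\label{energy}
\Phi(Z):=\langle W,Z^2\rangle-\frac1\tau\sum_iw_i\langle V_i,Z\rangle^2\ge0
\qquad(Z\in\cH).
\end{equation}
Thus $\Phi(Fu)$ is the sum of a positive semidefinite quadratic form in $u^+$
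and one in $u^-$. Its diagonal coefficients are
$\Phi(V_k)=r_k\alpha_k-\tau^{-1}\sum_iw_iG_{ik}^2$.

Put $c_k=d_k^2\mathbf 1_{\tilde T}(k)+e_k/\Lambda$. By \eqref{zeta} and the
Cauchy--Schwarz inequality,
$(u_j^\pm)^2\le c_j^\pm\big(h_j^2+\Lambda(\zeta_j^\pm)^2\big)$. So for each
sign $\sum_j(u_j^\pm)^2/c_j^\pm\le\nor h_*^2$. A contraction maps a standard
Gaussian vector to a vector with covariance at most $\Id$. Hence the covariance
matrix of $u^\pm$ is dominated by the diagonal matrix with entries $c_j^\pm$,
and $\Ex\Phi(Z)\le\sum_kc_k\Phi(V_k)$. With \eqref{moments}, \eqref{d} and
\eqref{class} this gives
\begin{equation}\label{first}
\Ex\langle W,Z^2\rangle\le\sum_{k\in\tilde T}d_k^2r_k\alpha_k
-\frac{\cV(T)}{4e_*\tau}+\frac{2\tau}\Lambda\,\cU(J).
\end{equation}

Now consider the numbers $\kappa_i$. By \eqref{moments}, their last summands
contribute at most $C\tau^2\cU(J)$ to $\Ex\sum r_i\kappa_i$. The first two
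summands vanish outside $\tilde T$. For $j\in T$, their expectation plus the
term $(d_j^\pm)^2\alpha_j^\pm$ from \eqref{first} is at most
\begin{multline*}
\alpha_j^\pm\big((d_j^\pm)^2-1\big)-f_j+(\alpha_j^\pm+f_j)\nu_j
+\Big(1+\frac{2f_j}a\Big)\tau\sqrt{\frac{\nu_j}\Lambda}\\
\le-f_j+C(a+f_j)(\ell\nu_j+\ell^2a).
\end{multline*}
Here we used $(d_j^\pm)^2-1\le3(\tau+f_j)$ and
$\sqrt{\nu_j/\Lambda}\le\nu_j+a$. The term $-\Ex h_j^2\le-f_j(1-\nu_j)$ obeys
the same bound. Altogether,
\[
\Ex Q(h)\le\sum_{j\in T}\rho_j\big(-f_j+C(a+f_j)(\ell\nu_j+\ell^2a)\big)
-\frac{\cV(T)}{4e_*\tau}+C\tau^2\cU(J).
\]
Multiply this by $e_*$. By \eqref{e}, $e_*\tau^2\le C(a+f_*)\ell^2a$. Writing
$\Delta=f_*\,\cU(T)+\cV(T)/\tau>0$, we get
\begin{equation}\label{almost}
e_*\Ex Q(h)\le-\frac\Delta4
+C(a+f_*)\Big(\ell\sum_{j\in T}e_j\rho_j\nu_j+\ell^2a\,\cU(J)\Big).
\end{equation}

By the definition of $\Gamma$, we have $\cU(J)\le a^{-2}\ell^{-10}\Gamma(J)$
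and $\cV(J)\le2a\ell\,\Gamma(J)$. So by Lemma \ref{deficit} and \eqref{class},
the last bracket in \eqref{almost} is at most
\[
C\ell^{-7/2}\,\Gamma(J)/a\le C\ell^{-3/2}\,\Gamma(T)/a .
\]
Finally, $\Gamma(T)\le\Delta$ because $f_*\ge\eta a$, and
$f_*\Gamma(T)/a\le4\ell f_*\,\cU(T)\le4\ell\Delta$ by \eqref{GU}. Therefore
\[
e_*\Ex Q(h)\le\Big(-\frac14+\frac C{\sqrt\ell}\Big)\Delta<0 .
\]
This contradicts part (3) of Lemma \ref{var}. Hence $|J|\le1$, and Lemma
\ref{round} is proved.
\end{proof}

\section{The lower bound}

The idea is that narrowing the spectrum of a Gaussian matrix costs
$\exp(-cn^2)$ in probability (compare \cite{GZ}), and a choice of columns is
not enough to pay for this.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $t$, $\e$ and $0<\gamma<1/2$. In this proof $n$ is large, and $c$ may
depend on these three numbers.

Let $n\le k\le t^2n/\e^2$, and let $s_1\ge\dots\ge s_n$ be the singular values
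of an $n\times k$ standard Gaussian matrix. The functions
\[
\sum_i\big(s_i-\sqrt k-(1-\gamma)\sqrt n\big)_+,\qquad
\sum_i\big(\sqrt k-(1-\gamma)\sqrt n-s_i\big)_+
\]
of the matrix are $\sqrt n$-Lipschitz in the Hilbert--Schmidt norm. If
$k/n\to y$, then by the Marchenko--Pastur theorem \cite{MP} the empirical
distribution of the numbers $s_i/\sqrt n$ tends to a measure with support
$[\sqrt y-1,\sqrt y+1]$. By compactness of the range of $y$, both functions
have expectation at least $cn^{3/2}$, uniformly in $k$. By Gaussian
concentration, with probability at least $1-2\exp(-cn^2)$ both are positive,
and then
\begin{equation}\label{spread}
s_1-s_n\ge2(1-\gamma)\sqrt n .
\end{equation}

Let $N=\lceil n^{3/2}\rceil$, and let $G$ be an $n\times N$ standard Gaussian
matrix. Let $\mathcal O$ be the set of products of $N$ rotations in coordinate
planes of $\R^N$. Rounding the angles to multiples of $N^{-2}$, we get a
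$1/N$-net of $\mathcal O$ in the operator norm with at most $\exp(CN\log N)$
elements. Note that $N\log N=o(n^2)$. By the union bound we can fix $G$ so
that \eqref{spread} holds for every $U$ in the net and every submatrix of $GU$
formed by $k$ columns, $n\le k\le t^2n/\e^2$. Since $n=o(N)$, we can also
require that $\nor{N^{-1}GG^T-\Id}=o(1)$. Put $A_0=(GG^T)^{-1/2}G$. It follows
that for every $U\in\mathcal O$, every such submatrix of $A_0U$ satisfies
\begin{equation}\label{spread2}
s_1-s_n\ge2(1-2\gamma)\sqrt{n/N}.
\end{equation}

Following Bendel and Mickey \cite{BM}, we choose $U\in\mathcal O$ so that all
columns of $A_0U$ have length $\sqrt{n/N}$. Indeed, as long as this fails,
there are a longer column and a shorter one. A suitable rotation of this pair
gives one of them the required length, so at most $N$ rotations are needed.

Add zero columns to $A_0U$ to get a matrix $A$ with $M=\lfloor t^2N\rfloor$
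columns. Its rows are orthonormal, and it satisfies \eqref{hyp}. Let $I$
satisfy \eqref{goal}, with $|I|\le t^2n/\e^2$. Since $\e<1$, the set $I$
contains at least $n$ nonzero columns. By \eqref{goal} and \eqref{spread2},
\[
2\e\ge\sqrt{\frac M{|I|}}\cdot2(1-2\gamma)\sqrt{\frac nN}.
\]
Thus in any case $L(A,\e)\ge(1-2\gamma)^2(M/N)\,n/\e^2$. Let $n\to\infty$, and
then $\gamma\to0$.
\end{proof}

\end{document}
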